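# Spectral curves of infinite genus and theta function solutions to multicomponent AKNS hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the monodromy matrix of a smooth periodic potential, we attach to the $2N$-component AKNS hierarchy an $(N+1)$-sheeted curve, whose genus is in general infinite. We construct its normalized differentials and its Riemann theta function, and linearize every flow. We then express the solution as a quotient of theta functions, without imposing any stationary equation. The representation holds for every $N$, for every flow, and for a residual set of complex periodic initial data. For the focusing, defocusing and mixed vector Schrödinger reductions, which include the Manakov system, it holds for an open dense set of data.

## 1 Introduction

Theta function formulas for soliton equations go back to Its and Matveev [8], and Krichever [13] turned them into a general method. For the Manakov system and its multicomponent versions, they have been obtained on compact curves by Dubrovin [4], Adams, Harnad and Hurtubise [1], Elgin, Enolski and Its [5], and Kalla [10].

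Ma [14] treated all flows of the four-component AKNS hierarchy. His main theorem represents a solution by theta functions when the solution also satisfies a stationary equation, the trigonal curve of its polynomial Lax matrix is nonsingular, and the associated divisors are nonspecial. Like the works above, it concerns finite-dimensional families of solutions.

General periodic solutions require curves of infinite genus. Theta formulas on such curves were proved for the Korteweg–de Vries equation by McKean and Trubowitz [15] (see also [16]), and for the Kadomtsev–Petviashvili equation by Feldman, Knörrer and Trubowitz [6]. Schmidt [19] described periodic first-order systems by divisors on curves of infinite genus, assuming that the leading matrix has distinct eigenvalues. That assumption fails for $N\ge2$. For the scalar Schrödinger equation, Kappeler and Topalov [11] constructed normalized differentials, and Previato [18] noted that the convergence of the corresponding Abelian functions remained to be verified. Korotyaev [12] studied the multiplier curve of the defocusing Manakov operator. We know of no theta function representation for general periodic solutions of a multicomponent AKNS hierarchy.

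In this paper we prove that, for generic smooth periodic initial data, the solution of the $r$-th equation has the form
$$p_j=p_j^\circ\,\frac{\theta(\underline Z+\underline Ux+\underline Vt+\underline\Delta_j)}{\theta(\underline Z+\underline Ux+\underline Vt)}\,e^{i\varphi_j},\qquad q_j=q_j^\circ\,\frac{\theta(\underline Z+\underline Ux+\underline Vt-\underline\Delta_j)}{\theta(\underline Z+\underline Ux+\underline Vt)}\,e^{-i\varphi_j},$$
where $\varphi_j$ is linear in $x$ and $t$ (Theorem 6.1). In comparison with [14], the stationary equation is removed, the number of components is arbitrary, and nonspeciality is proved rather than assumed. The price is periodicity in $x$. Nonperiodic solutions of finite genus remain covered by the classical formula.

The proof truncates the curve to compact ones and controls their theta series uniformly in the genus. We borrow the use of formal diagonalization outside small discs from [19]. The estimate of the period matrix by moduli of handles and the comparison with model differentials are ideas from [6].

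Section 2 sets up the hierarchy. Section 3 describes the spectral curve and proves that our hypotheses are generic. Section 4 locates the characteristic divisors and gives the asymptotics of the Baker–Akhiezer function. Section 5 constructs the theta function and straightens out the flows. Section 6 proves the representation and applies it to the Cauchy problem, and Section 7 contains some remarks.

## 2 Multicomponent AKNS soliton hierarchy

### 2.1 Soliton hierarchy

Throughout, $0\le l\le N$ and $1\le j\le N$. Let $p=(p_1,\dots,p_N)$, $q=(q_1,\dots,q_N)^T$ and $u=(p,q)$. Consider
$$\psi_x=U\psi,\qquad U=i\lambda E+Q,\qquad E=\operatorname{diag}(1,0,\dots,0),\qquad Q=\begin{pmatrix}0&p\\ q&0\end{pmatrix}.$$
Blocks always refer to the splitting $1+N$.

The equations $W_x=[U,W]$ and $W^2=W$ have a unique formal solution $W=E+\sum_{m\ge1}W_m\lambda^{-m}$. The first equation gives the off-diagonal blocks of each coefficient recursively, and the second gives the diagonal blocks. Fix $r\ge1$ and put $V=i(\lambda^rW)_+$. The compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$ is the $r$-th equation
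$$Q_t=-[E,W_{r+1}].\tag{2.1}$$
For $N=2$ this is the hierarchy of [14], with spectral parameter $-i\lambda/3$ and time multiplied by a complex constant. For $r=2$ it reads
$$ip_t=p_{xx}-2(pq)p,\qquad -iq_t=q_{xx}-2(pq)q.$$

Let $\mathcal P$ be the space of smooth $2\pi$-periodic potentials with the $C^\infty$ topology. For $\Sigma=\operatorname{diag}(\pm1,\dots,\pm1)$, let $\mathcal P_\Sigma$ be the real subspace $p=q^*\Sigma$. The choices $\Sigma=-I$ and $\Sigma=I$ give the focusing and defocusing reductions.

From now on, $u$ is a smooth solution of (2.1) on $\mathbb R\times T$ which is $2\pi$-periodic in $x$. Here $T$ is a compact interval containing $0$, and $T=\{0\}$ is allowed. We write
$$\vartheta=\lambda x+\lambda^rt.$$

If $W_{r+1}$ has blocks $a,b,c,d$, then $(qp)_t=cp-qb=-d_x$. Hence the Gram matrix
$$\Lambda=\frac1{2\pi}\int_0^{2\pi}qp\,dx$$
is conserved. We assume:

**(R1)** $\Lambda$ has $N$ distinct eigenvalues $\gamma_1,\dots,\gamma_N$.

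A constant change $(p,q)\mapsto(pS,S^{-1}q)$ preserves (2.1), so we take $\Lambda=\operatorname{diag}(\gamma_j)$.

### 2.2 Formal diagonalization

**Lemma 2.1.** *There are a formal series $G=I+\sum_{m\geq1} G_m\lambda^{-m}$ with smooth periodic coefficients, and an $x$-independent formal series $\kappa=\operatorname{diag}(\kappa_0,\dots,\kappa_N)$, such that $UG-G_x=iG\kappa$. Moreover $W=GEG^{-1}$, and*
$$\kappa_0=\lambda-\frac{\operatorname{tr}\Lambda}{\lambda}+\cdots,\qquad \kappa_j=\frac{\gamma_j}\lambda+\cdots,\qquad (G_1)_{0j}=ip_j,\qquad (G_1)_{j0}=-iq_j.$$

*Proof.* First allow $\kappa=\lambda E+\sum_{m\ge1} K_m\lambda^{-m}$ to be block diagonal. The coefficient of $\lambda^{-m}$ in the equation is
$$i[E,G_{m+1}]+QG_m-G_{m,x}=i\sum_{a=0}^{m-1}G_aK_{m-a}.$$
The mean of its diagonal blocks determines $K_m$, and integration then gives periodic diagonal blocks of $G_m$. Its off-diagonal blocks determine those of $G_{m+1}$. The cases $m=0,1$ give the stated entries of $G_1$ and $K_1=\operatorname{diag}(-\operatorname{tr}\Lambda,\Lambda)$.

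By (R1), a constant block diagonal series $I+O(\lambda^{-1})$ now conjugates $\kappa$ to a diagonal series. Finally, $GEG^{-1}$ satisfies the equations that define $W$. ∎

## 3 Spectral curves of periodic potentials

### 3.1 Sheets and handles

Let $Y(x,t,\lambda)$ solve $Y_x=UY$ and $Y_t=VY$, with $Y(0,0,\lambda)=I$. Put $M(\lambda)=Y(2\pi,0,\lambda)$. Then $M$ is entire, $\det M=e^{2\pi i\lambda}$, and the monodromy matrix based at $(x,t)$ is $YMY^{-1}$. The spectral curve $X$ is the normalization of the plane curve
$$\mathcal F(\lambda,\mu)=\det(\mu I-M(\lambda))=0 .$$

For $s\ge5$, let $G^{(s)}$ and $\kappa^{(s)}$ be the truncations after $\lambda^{-s}$, and put
$$d_l(\lambda)=\min\Bigl\{1,\ \min_{l'\ne l}\operatorname{dist}\bigl(\kappa^{(s)}_{l'}-\kappa^{(s)}_l,\mathbb Z\bigr)\Bigr\}.$$

**Lemma 3.1.** *There is $C$ such that the following holds, uniformly in $x$ and $t\in T$, wherever $|\lambda|>C$ and $d_l>C|\lambda|^{-s}$. The matrix $YMY^{-1}$ has an eigenvalue $\mu_l=e^{2\pi i\hat\kappa_l}$ and a corresponding eigenvector, both holomorphic in $\lambda$, given by*
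$$\hat\kappa_l=\kappa_l^{(s)}+O(\lambda^{-s}),\qquad G^{(s)}\bigl(e_l+O(|\lambda|^{-s}/d_l)\bigr).$$

*Proof.* The substitution $\psi=G^{(s)}\phi$ gives $\phi_x=(i\kappa^{(s)}+B)\phi$, with $B=O(\lambda^{-s})$ periodic. Seek
$$\phi=y\exp\int_0^x\bigl(i\kappa_l^{(s)}+(By)_l\bigr),$$
with $y$ periodic and $y_l=1$. The other components must satisfy
$$\bigl(\partial_x-i(\kappa^{(s)}_{l'}-\kappa^{(s)}_l)\bigr)y_{l'}=(By)_{l'}-(By)_l\,y_{l'} .$$
On continuous periodic functions, $\partial_x-ia$ has an inverse with kernel $e^{iax}/(1-e^{2\pi ia})$, $0\le x\le2\pi$. Its norm is at most $C/\min\{1,\operatorname{dist}(a,\mathbb Z)\}$. The contraction principle therefore gives $y=e_l+O(|\lambda|^{-s}/d_l)$, holomorphically in $\lambda$. ∎

In particular $\kappa$ is the asymptotic expansion of the Floquet exponents along the imaginary axis, so it does not depend on $t$.

For $\alpha=(k,j)$ with $k\in\mathbb Z$ and $|k|$ large, let $c^{(s)}_\alpha$ be the solution near $k$ of $\kappa_0^{(s)}-\kappa_j^{(s)}=k$. Then
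$$c_\alpha^{(s)}=k+\frac{\gamma_j+\operatorname{tr}\Lambda}{k}+O(k^{-2}).$$
Put $c_\alpha=c_\alpha^{(5)}$, $\rho_\alpha=k^{-2}$ and $O_\alpha=\{|\lambda-c_\alpha|<3\rho_\alpha\}$. We have $c_\alpha^{(s)}-c_\alpha=O(k^{-6})$. By (R1), the distance from $O_\alpha$ to every other such disc is at least $c/|k|$ for some $c>0$. We write $k_\alpha$ for $k$ when needed.

Let $v_l(x,t,\lambda)$ be the eigenvector of Lemma 3.1, scaled so that its $l$-th component is $1$.

**Lemma 3.2.** *The following statements hold for large $|\lambda|$, uniformly in $x$ and $t\in T$.*

*(a) For each $s\ge5$, outside the discs $|\lambda-c^{(s)}_\alpha|<|k|^{2-s}$, the $\mu_l$ are distinct and $v_l=e_l+O(\lambda^{-1})$.*

*(b) On the annuli $K+\frac14\le|\lambda|\le K+\frac34$, $K\in\mathbb N$, the vector $v_l$ has an asymptotic expansion to all orders, given by the scaled $l$-th column of $G$.*

*(c) In $O_\alpha$, the $\mu_l$ with $l\ne0,j$ are holomorphic simple eigenvalues. The function $(\mu_0-\mu_j)^2$ is holomorphic there and has exactly two zeros $\lambda_\alpha^\pm$, counted with multiplicity.*

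*Proof.* In (a) we have $d_l\ge c|\lambda|^{2-s}$, and in (b) we have $d_l\ge c/|\lambda|$ for every $s$. So both follow from Lemma 3.1.

For $l\neq0,j$ we have $d_l\ge c/|k|$ on all of $O_\alpha$. Hence these $\mu_l$ are holomorphic there, and so is $(\mu_0-\mu_j)^2$. On $\partial O_\alpha$,
$$\mu_0-\mu_j=2\pi i(\lambda-c_\alpha)(1+o(1)),$$
while every other difference of two multipliers is a nonzero constant times $k^{-1}(1+o(1))$. Thus the discriminant of $\mathcal F$ has two zeros in $O_\alpha$, and the factor $(\mu_0-\mu_j)^2$ accounts for both. ∎

Fix an integer $K_0$, depending on the initial potential, so large that the statements with $s=5$ hold with small errors for $t=0$ and $|\lambda|\ge K_0+\frac14$. Fix $K_1\ge K_0$ which does the same for all $t\in T$. The branch $\mu_l$ over $|\lambda|\geq K_0+\frac14$ defines *sheet $l$* of $X$.

Put
$$m_\alpha=\tfrac12(\lambda_\alpha^++\lambda_\alpha^-),\qquad \delta_\alpha=\tfrac14(\lambda_\alpha^+-\lambda_\alpha^-).$$
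By Lemma 3.2(a), $\delta_\alpha=O(|k|^{-s})$ for every $s$. If $\delta_\alpha=0$, the gap $\alpha$ is *closed*, and $X$ is unramified over $O_\alpha$. Otherwise the gap is *open*, and sheets $0$ and $j$ are joined by the handle
$$H_\alpha=\{|\xi|\le\rho_\alpha,\ |\tilde\xi|\le\rho_\alpha\},\qquad \lambda-m_\alpha=\xi+\tilde\xi,\qquad \xi\tilde\xi=\delta_\alpha^2 .$$
We take $|\xi|>|\delta_\alpha|$ on sheet $0$, and we regard the handles as removed from the sheets. The logarithm of the ratio of the radii of $H_\alpha$ is
$$L_\alpha=2\log(\rho_\alpha/|\delta_\alpha|).$$

### 3.2 Regular potentials

The eigenprojector of $M$ is the meromorphic function $\Pi=\operatorname{adj}(\mu I-M)/\mathcal F_\mu$ on $X$.

**Definition 3.1.** A potential is *regular* if it satisfies (R1) together with:

**(R2)** $X$ is connected.

**(R3)** $\Pi\,d\lambda$ is holomorphic on $X$.

Suppose that (R1) holds and that the plane curve is nonsingular. Then $d\lambda/\mathcal F_\mu$ is holomorphic, and all gaps are open, since a closed gap is a node. So the potential is regular and the genus is infinite. The definition also allows closed gaps.

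**Proposition 3.1.** *The potentials which satisfy (R1) and have a nonsingular plane curve form a dense $G_\delta$ set in $\mathcal P$ and in each $\mathcal P_\Sigma$. In $\mathcal P_\Sigma$, the regular potentials contain an open dense set.*

*Proof.* Condition (R1) and the linear independence of $q_1,\dots,q_N$ are open and dense, because each fails only where a nonzero polynomial function vanishes. Nonsingularity over $|\lambda|\le R$ is an open condition. By Baire's theorem, the first assertion follows once this condition is shown to be dense.

Let $u_0$ satisfy (R1) and have linearly independent $q_j$. Choose $R'=K+\frac12>R$ with $K\geq K_0$. At $u_0$,
$$M^{-1}\delta M=\int_0^{2\pi}Y^{-1}\,\delta Q\,Y\,dx .$$
Suppose that a matrix $\Xi_0$ annihilates all these variations under the trace form. Then $\Xi=Y\Xi_0Y^{-1}=\operatorname{diag}(a,d)$ is block diagonal and solves $\Xi_x=[U,\Xi]$. This forces $a$ and $d$ to be constant and $(d-aI)q=0$, so $\Xi_0$ is scalar. Hence the variations fill $\mathfrak{sl}_{N+1}$.

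By compactness, there is a ball $\mathfrak B$ in the space of trigonometric polynomials of some bounded degree with two properties. For $u\in u_0+\mathfrak B$ and $|\lambda|\le R'$, variations in that space still fill $\mathfrak{sl}_{N+1}$. Also, the discriminant has no zero on $|\lambda|=R'$.

As $\det M=e^{2\pi i\lambda}$, the map $(\lambda,\mu,u)\mapsto\mu I-M$ is a submersion. By Sard's theorem, for almost every $u$ it is transverse, as a function of $(\lambda,\mu)$, to the strata of matrices of fixed rank. It then misses the matrices of corank at least $2$, which have codimension $4$, and $d\mathcal F\ne0$ where the corank is $1$. So the curve is nonsingular over $|\lambda|<R'$.

The exceptional $u$ form an analytic subset of $u_0+\mathfrak B$, by Remmert's proper mapping theorem. This subset is proper, so it contains no nonempty open subset of a real form. Density follows in $\mathcal P$ and in $\mathcal P_\Sigma$.

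For the second assertion, let $u_0\in\mathcal P_\Sigma$ belong to the dense set just found. The choice of $K_0$ involves only bounds on finitely many derivatives and on the diagonalization of $\Lambda$. So near $u_0$ one $K_0$ works, and the curve remains nonsingular over $|\lambda|\le K_0+\frac32$. The gaps $(K_0+1,j)$ are then open, which gives (R2). It remains to check (R3) at a closed gap.

The reduction gives $M(\bar\lambda)^*JM(\lambda)=J$, with $J=\operatorname{diag}(1,-\Sigma)$ before $\Lambda$ is diagonalized. The $\gamma_j$ are real, so conjugation permutes $\lambda_\alpha^\pm$. Thus
$$m_\alpha\in\mathbb R\quad\text{for potentials in }\mathcal P_\Sigma.\tag{3.1}$$
Also $\mu_0(\lambda)\overline{\mu_0(\bar\lambda)}=1$, by the asymptotics on the imaginary axis and analytic continuation.

At a closed gap, choose a nowhere zero holomorphic eigenvector $v$ for $\mu_0$ on $|\lambda-m_\alpha|\le\rho_\alpha$, and put $v^\sharp(\lambda)=v(\bar\lambda)^*J$. Then $\Pi=vv^\sharp/(v^\sharp v)$ on sheet $0$. The $(0,0)$ entry of $\Pi$ is close to $1$ on the boundary circle, and its numerator has an even number of zeros inside. Hence $v^\sharp v$ has an even number of zeros.

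On the other hand, $\mathcal F_\mu$ has just one simple zero on this branch, so $\Pi$ has at most one simple pole. Therefore it has none. The projectors sum to $I$, so $\Pi$ is holomorphic on sheet $j$ as well. ∎

From now on the initial potential is regular. We enlarge $K_0$, and $K_1$ with it, so that the part of $X$ over $|\lambda|\le K_0+\frac14$ is connected.

## 4 Characteristic divisors and asymptotic behaviors

Let $\ell=(1,\dots,1)$. Let $w(P)$ be the meromorphic eigenvector of $M$ on $X$ with $\ell w=1$, and let $D$ be its pole divisor. The Baker–Akhiezer function and an associated holomorphic differential are
$$\Psi=Yw,\qquad \Omega(x,t)=\ell\,Y\Pi Y^{-1}\ell^T\,d\lambda .$$
The characteristic divisors are
$$D(x,t)=D+(\ell\Psi),\qquad D^*(x,t)=(\Omega(x,t))-D(x,t).$$
Thus $D(x,t)$ is the pole divisor of $\Psi/\ell\Psi$, and $D(0,0)=D$.

**Lemma 4.1.** *(a) Let $O\subset\mathbb C$ be open. Every meromorphic function $f$ on $\lambda^{-1}(O)$ with $(f)\ge-D$ equals $c(\lambda)\Psi$ for a unique row $c$ holomorphic in $O$.*

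*(b) The divisors $D(x,t)$ and $D^*(x,t)$ are effective. Over $|\lambda|<K+\frac12$, $K\ge K_1$, each has degree equal to half the number of branch points.*

*(c) Over $|\lambda|>K_1+\frac14$, each consists of exactly one point in every handle. These points satisfy*
$$|\xi|,\ |\tilde\xi|\le\varepsilon_\alpha\rho_\alpha,\qquad \varepsilon_\alpha\le\tfrac12,\qquad \varepsilon_\alpha=O(|k|^{-s})\ \text{ for every }s,$$
*uniformly in $x$ and $t\in T$. For $t=0$ one may replace $K_1$ by $K_0$.*

*Proof.* We have $\Pi\,d\lambda=w\cdot\ell\Pi\,d\lambda$. By (R3), the row $\ell\Pi\,d\lambda$ vanishes on $D$, so $f\,\ell\Pi\,d\lambda$ is holomorphic. Its trace is $\tilde c(\lambda)\,d\lambda$, where
$$\tilde c(\lambda)=\sum_{\lambda(P)=\lambda}f(P)\,\ell\Pi(P)$$
is holomorphic. Since $\tilde cw=f$, the row $c=\tilde cY^{-1}$ proves (a). It is unique because the eigenvectors are independent for generic $\lambda$.

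The same argument applies with base point $(x,t)$, so it suffices to prove (b) and (c) with base point $(0,0)$. The vanishing of $\ell\Pi\,d\lambda$ on $D$ shows that $D^*$ is effective.

By (a), the components of $w$ form a local basis of $\lambda_*\mathcal O(D)$. Consider the squared determinant of the $N+1$ branches of $w$. Its order at a point $\lambda$ is therefore the ramification over $\lambda$ minus twice the degree of $D$ over $\lambda$.

On $|\lambda|=K+\frac12$ and on $\partial O_\alpha$, this determinant is $1+O(\lambda^{-1})$, and so is $\Omega/d\lambda$ on each sheet. Apply the argument principle inside each of these circles. It shows that $2\deg D$ and $\deg(\Omega)$ both equal the number of branch points. This proves (b). It also shows that $D$ and $D^*$ each have one point over an open gap and none over a closed gap.

Finally, $\Omega/d\lambda=1+O(\lambda^{-1})$ outside the discs of Lemma 3.2(a), for every $s$. By the maximum principle, the same holds over $O_\alpha$ on the sheets $l\ne0,j$. So the two points lie in $H_\alpha$, with $|\lambda-m_\alpha|=O(|k|^{-s})$ for every $s$. Since $|\xi|,|\tilde\xi|\le|\lambda-m_\alpha|+|\delta_\alpha|$, (c) follows. ∎

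On the annuli of Lemma 3.2(b), let $\boldsymbol\Psi(x,t,\lambda)$ be the matrix whose $l$-th column is $\Psi$ on sheet $l$.

**Lemma 4.2.** *On these annuli, locally uniformly in $(x,t)$,*
$$\boldsymbol\Psi e^{-i\vartheta E}=I+A(x,t)\lambda^{-1}+O(\lambda^{-2}),\qquad A_{0j}=ip_j,\quad A_{j0}=-iq_j .$$

*Proof.* On sheet $l$ write $\Psi=f_lv_l$. Then
$$\partial_x\log f_l=(Uv_l)_l,\qquad \partial_t\log f_l=(Vv_l)_l,\qquad f_l(0,0)=1/\ell v_l .$$
We have $V=i\lambda^rW+O(\lambda^{-1})$, and $W$ acts on the $l$-th column of $G$ by $\delta_{l0}$. By Lemma 3.2(b), $(Vv_l)_l-i\lambda^r\delta_{l0}$ has an expansion in negative powers of $\lambda$. So do $(Uv_l)_l-i\lambda\delta_{l0}$ and $f_l(0,0)-1$.

Integrating, $f_le^{-i\vartheta\delta_{l0}}$ has an expansion with leading term $1$. Hence $A$ and $G_1$ have the same off-diagonal entries. ∎

## 5 Abelian differentials and the theta function

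### 5.1 Truncated curves and normalized differentials

For $K\ge K_0$, take the part of $X$ over $|\lambda|<K+\frac34$ and continue its $N+1$ sheets, without further branching, to points $P_0,\dots,P_N$ over $\infty$. This gives a compact connected curve $X_K$, of genus $g_K$. By Lemma 4.1 and the Riemann–Hurwitz formula, the part $D_K$ of $D$ lying on $X_K$ has degree $g_K+N$.

We use the following notation.

- The *collar* of $X_K$ is its part over $K+\frac14\le|\lambda|\le K+\frac12$.
- $\chi$ is a radial cutoff, equal to $1$ inside the collar and $0$ outside it, with $|d\chi|\le C$.
- $S_K$ is the positively oriented circle $|\lambda|=K+\frac14$ on sheet $0$.

Choose a canonical basis of simple closed curves $a_\alpha,b_\alpha$, $1\le\alpha\le g_{K_0}$, of $X_{K_0}$, lying over $|\lambda|<K_0+\frac14$. For these finitely many indices put $k_\alpha=2$ and $m_\alpha=0$ in the estimates below. Let $L_\alpha>0$ be the logarithmic moduli of disjoint annuli around these $a_\alpha$.

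For an open gap $\alpha$, let $a_\alpha$ be the positively oriented circle $|\xi|=\rho_\alpha$. Choose simple closed curves $b_\alpha$ successively, so that for every $K$ the cycles over $|\lambda|<K+\frac14$ form a canonical basis of $X_K$. All cycles are taken to avoid the zeros of $\Omega(0,0)$. We list the indices in the order in which they appear.

The path from $P_0$ to $P_j$ descends the positive imaginary axis on sheet $0$ to $\lambda_*=i(K_0+\frac12)$. It then follows a fixed compact path that avoids the $a$-cycles, and ascends the same axis on sheet $j$.

On $X_K$, let $\omega_\alpha^K$ be the normalized holomorphic differentials. Let $\nu^K_j$ be the differential of the third kind with zero $a$-periods and residues $-1$ at $P_0$ and $1$ at $P_j$. Norms of forms are $L^2$ norms.

**Lemma 5.1.** *The following bounds are uniform in $K$, $\alpha$ and $\beta$.*

*(a) The norms of $\omega_\alpha^K$ and $\nu_j^K$ are bounded on each fixed compact subset of $X$ and on the collar of $X_K$.*

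*(b) On $H_\beta$ we have $\omega_\alpha^K=\delta_{\alpha\beta}\,d\xi/(2\pi i\xi)+dF$ and $\nu_j^K=d\tilde F$, where $F,\tilde F$ are holomorphic and $\|dF\|,\|d\tilde F\|\le C$.*

*Proof.* We compare each differential with a closed model form.

Choose a smooth map $\Phi:\mathbb C\to\mathbb C$ with $|d\Phi|\le C$ as follows. It is the identity outside the discs $O_\beta$ of the open gaps of $X_K$. It maps each such disc into itself, and equals $c_\beta$ on $|\lambda-c_\beta|\le2\rho_\beta$.

*Model for $\nu_j^K$.* Let $\tilde\eta_j$ equal $(\delta_{l0}-\delta_{lj})\,d\log\Phi(\lambda)$ on sheet $l$ beyond the collar of $X_{K_0}$, and $0$ on the handles. Inside that collar let it equal $\nu_j^{K_0}$. On the collar the two expressions differ by an exact form, and we join them by cutting off its primitive.

*Model for $\omega_\alpha^K$, $\alpha\le g_{K_0}$.* Let $\eta_\alpha$ be $\omega_\alpha^{K_0}$, cut off to zero in the same way.

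*Model for $\omega_\alpha^K$, $\alpha=(k,j)$.* Let $\xi_\alpha(\lambda)$ be the branch of $\xi$ with $|\xi|>|\delta_\alpha|$. Let $\Phi_\alpha$ be $\Phi$ changed to the identity on $O_\alpha$. Define $\eta'_\alpha$ to be $d\xi/\xi$ on $H_\alpha$, zero on the other handles, and
$$(\delta_{l0}-\delta_{lj})\,d\log\xi_\alpha(\Phi_\alpha(\lambda))$$
on sheet $l$. On the collar of $X_{K_0}$, cut it off to zero using the primitive $\log(\xi_\alpha(\lambda)/\xi_\alpha(0))$, which is uniformly bounded with its derivative. Put $\eta_\alpha=(\eta_\alpha'-\tilde\eta_j)/2\pi i$. This form is holomorphic at every $P_l$.

Each model $\eta$ has the same poles and $a$-periods as the corresponding differential $\sigma$. Its $(0,1)$-part is supported in the collar of $X_{K_0}$ and over the discs $O_\beta$. Outside $H_\alpha$ we have $|\xi_\alpha'/\xi_\alpha|\le C/|\lambda-m_\alpha|$, which is at most $C|k_\beta|$ on $O_\beta$ for $\beta\neq\alpha$. Therefore
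$$\|\eta^{0,1}\|^2\le C+C\sum_\beta k_\beta^2\rho_\beta^2\le C .$$

The smooth closed form $\sigma-\eta$ has zero $a$-periods. By the bilinear relations, $\iint(\sigma-\eta)\wedge\overline{(\sigma-\eta)}=0$, so its $(1,0)$- and $(0,1)$-parts have equal norms. Hence
$$\|\sigma-\eta\|^2=2\|\eta^{0,1}\|^2\le C.\tag{5.1}$$
Both assertions now follow from the explicit models. ∎

In (b), the Laurent expansion of $F$ has the form
$$F=F_0+\sum_{n\ge1}\bigl(f_n(\xi/\rho_\beta)^n+f_{-n}(\tilde\xi/\rho_\beta)^n\bigr),\qquad |f_{\pm n}|\le C,$$
and likewise for $\tilde F$. Thus
$$|F-F_0|\le C\varepsilon\quad\text{where }|\xi|,|\tilde\xi|\le\varepsilon\rho_\beta,\ \ \varepsilon\le\tfrac12.\tag{5.2}$$
Moreover, the integral of $|\sigma|$ over the waist $|\xi|=|\delta_\beta|$ is bounded, for $\sigma=\omega^K_\alpha$ or $\nu_j^K$. The waist projects to the segment $[\lambda_\beta^-,\lambda_\beta^+]$. Moving $a_\beta$ to the waist, we obtain for $f$ holomorphic in $O_\beta$
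$$\oint_{a_\beta}f(\lambda)\,\sigma=f(m_\beta)\oint_{a_\beta}\sigma+O\Bigl(|\delta_\beta|\sup_{O_\beta}|f'|\Bigr).\tag{5.3}$$

The models are defined on $X$ in the same way, using all open gaps.

**Lemma 5.2.** *As $K\to\infty$, $\omega_\alpha^K$ and $\nu_j^K$ converge locally uniformly on $X$ to holomorphic differentials $\omega_\alpha$ and $\nu_j$. These are characterized by their $a$-periods and by the square integrability of $\omega_\alpha$ and $\nu_j-\tilde\eta_j$. The quantities*
$$\tau_{\alpha\beta}=\oint_{b_\beta}\omega_\alpha,\qquad \Delta_{j,\alpha}=\int_{P_0}^{P_j}\omega_\alpha,$$
$$U_\alpha x+V_\alpha t=\lim_{K\to\infty}\frac1{2\pi}\oint_{S_K}\vartheta\,\omega_\alpha,\qquad \varphi_j(x,t)=\lim_{K\to\infty}\frac1{2\pi i}\oint_{S_K}\vartheta\,\nu_j$$
*exist, and are the limits of their analogues on $X_K$. Uniformly in $K$ and $\alpha$,*
$$U^K_\alpha=\frac{m_\alpha}{2\pi}+O(1),\qquad V^K_\alpha=\frac{m_\alpha^r}{2\pi}+O(1),\qquad \Delta^K_{j,\alpha}=O(\log|k_\alpha|).\tag{5.4}$$

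*Proof.* By Lemma 5.1(a) the families are normal. By (5.1), their limit points have the stated integrability. Convergence therefore follows if a square integrable holomorphic differential $\sigma$ with zero $a$-periods must vanish. The argument for this is classical (cf. [2]).

Since $\sum1/K=\infty$, the Cauchy–Schwarz inequality gives a sequence of radii $R\in[K+\frac14,K+\frac12]$ along which $\oint_{|\lambda|=R}|\sigma|\to0$. The period of $\sigma$ over each boundary circle does not depend on $K$, so it is zero. The bilinear relation on the part over $|\lambda|<R$ then bounds the squared norm of $\sigma$ there by $C(\oint_{|\lambda|=R}|\sigma|)^2$. Hence $\sigma=0$.

Next, $S_K$ is homologous to $S_{K_0}$ plus the cycles $a_\beta$ of the intervening handles. Apply (5.3) with $f=\lambda$ and $f=\lambda^r$. The errors are summable over $\beta$, uniformly in $K$ and $\alpha$. This gives the assertions about $U$, $V$ and $\varphi_j$ by dominated convergence.

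For $\Delta_{j,\alpha}$, apply Cauchy's formula on one sheet of $X_K$ and integrate along the ray:
$$\int_{\lambda_*}^{i\infty}\omega_\alpha^K=-\frac1{2\pi i}\oint\log(\lambda_*-\lambda)\,\omega_\alpha^K .$$
The contour consists of the circle $|\lambda|=K_0+\frac14$ and the boundaries of the handles on that sheet, all positively oriented. The logarithm is cut along the ray. By (5.3), the right side is $O(\log|k_\alpha|)$ and converges as $K\to\infty$.

The same formula with lower limit $iy$ has the kernel $\log(1-\lambda/iy)$, since the total period is zero. It shows that the tails tend to zero as $y\to\infty$, uniformly in $K$. The compact part of the path is handled by Lemma 5.1(a). ∎

### 5.2 The theta function

Underlined letters denote vectors indexed by $\alpha$. Define
$$\theta(\underline z)=\sum_{\underline n}\exp\bigl(\pi i\langle\underline n,\tau\underline n\rangle+2\pi i\langle\underline n,\underline z\rangle\bigr),$$
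where $\underline n$ runs over finitely supported integer vectors and the pairing is bilinear. Let $\theta_K$ be the theta function of $X_K$. We identify $\mathbb C^n$ with the vectors supported on the first $n$ indices.

**Lemma 5.3.** *Suppose that $\underline z^K\in\mathbb C^{g_K}$ converges componentwise to $\underline z$, and that the numbers*
$$\sigma_\alpha=\tfrac12L_\alpha-2\pi\sup_K|\operatorname{Im}z^K_\alpha|$$
*satisfy $\sigma_\alpha/\log|k_\alpha|\to\infty$. (This condition is void if the genus is finite.) Then $\theta(\underline z+\underline\zeta)$ converges absolutely for $\underline\zeta\in\mathbb C^n$, and*
$$\theta_K(\underline z^K+\underline\zeta)\to\theta(\underline z+\underline\zeta)$$
*locally uniformly. For all large $n$, and for $n$ equal to the genus if that is finite, the limit is not identically zero on $\mathbb C^n$.*

*Proof.* For real $\underline n$, the quantity $\langle\underline n,\operatorname{Im}\tau^K\underline n\rangle$ is the area integral of $|\sum n_\alpha\omega^K_\alpha|^2$. On an annulus of logarithmic modulus $L$, a holomorphic differential with period $n$ contributes at least $Ln^2/2\pi$. Our annuli are disjoint, so
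$$\langle\underline n,\operatorname{Im}\tau^K\underline n\rangle\ge\frac1{2\pi}\sum_\alpha L_\alpha n_\alpha^2 .$$
The term with index $\underline n$ is therefore bounded by
$$\prod_\alpha\exp\Bigl(-\tfrac12L_\alpha(n_\alpha^2-|n_\alpha|)-\sigma_\alpha|n_\alpha|\Bigr).\tag{5.5}$$
The sum of each factor over $n_\alpha\in\mathbb Z$ is finite, and equals $1+O(k_\alpha^{-2})$ for large $|k_\alpha|$. There are at most $2N$ gaps for each $|k|$, so (5.5) is summable over $\underline n$. A bounded $\underline\zeta$ changes only finitely many $\sigma_\alpha$. Dominated convergence proves the first assertions.

The mean of $\theta(\underline z+\underline\zeta)$ over $\underline\zeta\in[0,1]^n$ is the sum of the terms whose first $n$ indices vanish. It tends to $1$ as $n$ increases. ∎

### 5.3 Straightening out of the flows

Let $\mathcal A$ be the Abel map of $X_K$, and let $\mathcal K$ be the Riemann class. Thus a divisor $\mathsf E$ of degree $g_K-1$ is equivalent to an effective divisor exactly when $\theta_K(\mathcal A(\mathsf E)-\mathcal K)=0$.

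Call a function or a $(1,0)$-form *weakly meromorphic* if it is locally a meromorphic one times a smooth nowhere zero function. For a smooth closed curve $c$, let $\operatorname{ind}_c\Omega$ be the winding number of $\Omega(\dot c)$.

We need two known facts.

First, a $1$-chain $\Gamma$ has a weakly meromorphic function $h_\Gamma$ with divisor $\partial\Gamma$ such that $\frac1{2\pi i}\iint d\log h_\Gamma\wedge\omega=\int_\Gamma\omega$ for closed forms $\omega$ [7, §20]. Its winding number along $c$ is $\pm\Gamma\circ c$. If $h$ is any weakly meromorphic function with divisor $\partial\Gamma$, the bilinear relations applied to $d\log(h/h_\Gamma)$ give
$$\frac1{2\pi i}\iint d\log h\wedge\underline\omega^K=\int_\Gamma\underline\omega^K+\tau^K\underline n_a-\underline n_b .\tag{5.6}$$
Here $\underline n_a$ and $\underline n_b$ list the winding numbers of $h/h_\Gamma$ along the $a$- and $b$-cycles.

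Second, let $\Omega_0$ be a holomorphic differential with divisor $2\mathsf E_0$. Then $\mathcal A(\mathsf E_0)-\mathcal K\equiv\frac12(\underline\iota+\tau^K\underline\iota')$, where
$$\iota_\alpha\equiv1+\operatorname{ind}_{b_\alpha}\Omega_0,\qquad \iota'_\alpha\equiv1+\operatorname{ind}_{a_\alpha}\Omega_0\pmod 2 .$$
This is the identification of the algebraic and topological quadratic forms of a theta characteristic [3, 9, 17].

**Lemma 5.4.** *Let $\tilde\Omega$ be a weakly meromorphic form on $X_K$ with divisor $2\mathsf E+\partial\Gamma$. Modulo the period lattice,*
$$\mathcal K-\mathcal A(\mathsf E)\equiv\frac12\int_\Gamma\underline\omega^K-\frac1{4\pi i}\iint\bar\partial\log\tilde\Omega\wedge\underline\omega^K+\frac12(\underline\iota+\tau^K\underline\iota'),$$
*where $\iota_\alpha,\iota'_\alpha\in\{0,1\}$ are given modulo $2$ by*
$$\iota_\alpha\equiv1+\operatorname{ind}_{b_\alpha}\tilde\Omega+\Gamma\circ b_\alpha,\qquad \iota'_\alpha\equiv1+\operatorname{ind}_{a_\alpha}\tilde\Omega+\Gamma\circ a_\alpha.\tag{5.7}$$

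*Proof.* We may assume $g_K\ge1$. An odd theta characteristic provides a differential $\Omega_0$ as above. Choose $\Gamma_0$ with $\partial\Gamma_0=\mathsf E-\mathsf E_0$, and apply (5.6) to $h=\tilde\Omega/\Omega_0$ and the chain $2\Gamma_0+\Gamma$. Modulo $2$, the winding number along a basis cycle $c$ is
$$\operatorname{ind}_c\tilde\Omega+\operatorname{ind}_c\Omega_0+\Gamma\circ c .$$
Solve for $\int_{\Gamma_0}\underline\omega^K=\mathcal A(\mathsf E-\mathsf E_0)$ and add the formula for $\mathcal A(\mathsf E_0)-\mathcal K$. The indices of $\Omega_0$ cancel modulo $2$. ∎

By Lemma 4.1, there is a chain $\Gamma$ on $X$ with $\partial\Gamma=D^*(0,0)-D$, consisting of a finite chain over $|\lambda|<K_0+\frac14$ and one path in each handle. Define $\underline\iota,\underline\iota'$ by (5.7), with $\Omega(0,0)$ in place of $\tilde\Omega$.

For an open gap, $\Omega/d\lambda$ is close to $1$ on $a_\alpha$, and $\Gamma$ does not meet $a_\alpha$. Hence $\iota'_\alpha=0$, and $\underline\iota'$ is finitely supported. Put
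$$\underline Z=\frac12\int_\Gamma\underline\omega+\frac12(\underline\iota+\tau\underline\iota'),\qquad \underline z(x,t)=\underline Z+\underline Ux+\underline Vt .\tag{5.8}$$
Each component of the integral converges by (5.2) and Lemma 4.1(c).

**Theorem 5.1 (Straightening out of the flows).** *There are representatives $\underline Z^K$ of $\mathcal K-\mathcal A(D_K-\sum_lP_l)$, converging componentwise to $\underline Z$, with the following property. For each $(x,t)\in\mathbb R\times T$, the vector $\underline z^K=\underline Z^K+\underline U^Kx+\underline V^Kt$ satisfies*
$$2\pi|\operatorname{Im}z^K_\alpha|\le\tfrac12L_\alpha+\log\varepsilon_\alpha+C\qquad(|k_\alpha|>K_1),\tag{5.9}$$
*with $C$ independent of $K$ and $\alpha$. Consequently, Lemma 5.3 applies to $\underline z^K$ and to $\underline z^K\pm\underline\Delta^K_j$.*

*Proof.* Move from $(0,0)$ to $(x,t)$ along a segment, and drag the endpoints of $\Gamma$ with the divisors. This gives chains $\Gamma(x,t)$ with boundary $D^*(x,t)-D(x,t)$. By Lemma 4.1, they consist of a finite chain over $|\lambda|<K_1+\frac14$ and one path in each later handle. Let $\Gamma^K(x,t)$ be the part on $X_K$, for large $K$.

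On sheet $l$ of the collar, Lemmas 3.2 and 4.2 give
$$\frac{\Omega(x,t)}{(\ell\Psi)^2}=e^{-2i\vartheta\delta_{l0}+b_l}\,d\lambda,$$
where $b_l=O(1/K)$ is holomorphic. Let $\tilde\Omega$ equal $\Omega(x,t)/(\ell\Psi)^2$ inside the collar, $e^{\chi(-2i\vartheta\delta_{l0}+b_l)}d\lambda$ on it, and $d\lambda$ outside it. Its divisor is
$$2\Bigl(D_K-\sum_lP_l\Bigr)+\partial\Gamma^K(x,t).$$

Stokes' theorem gives
$$\frac1{4\pi i}\iint\bar\partial\log\tilde\Omega\wedge\underline\omega^K=\frac1{2\pi}\oint_{S_K}\vartheta\,\underline\omega^K+\underline I^K(x,t),$$
where $\underline I^K$ is the contribution of the $b_l$. The collar has area $O(K)$. So Lemma 5.1(a) and the Cauchy–Schwarz inequality give $I_\alpha^K=O(K^{-1/2})$, uniformly in $\alpha$.

We claim that
$$\underline Z^K+\underline U^Kx+\underline V^Kt=\frac12\int_{\Gamma^K(x,t)}\underline\omega^K-\underline I^K(x,t)+\frac12(\underline\iota+\tau^K\underline\iota').\tag{5.10}$$
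At $(0,0)$ we take this as the definition of $\underline Z^K$, which is a representative by Lemma 5.4. At other points of the segment, the same lemma shows that twice the difference of the two sides lies in the lattice. That difference is continuous along the segment, so it is zero.

We now estimate the $\alpha$-component of the right side. The fixed compact part of the chain and the term $\tau^K\underline\iota'$ contribute $O(1)$, by Lemma 5.1(a). By (5.2), the forms $dF$ on the later handles contribute $O(\sum_\beta\varepsilon_\beta)=O(1)$. Dominated convergence also gives $\underline Z^K\to\underline Z$.

The remaining term is $\frac1{4\pi i}\log(\xi^*/\xi)$, where $\xi$ and $\xi^*$ are the coordinates of the two divisor points in $H_\alpha$. Both moduli lie between $|\delta_\alpha|^2/(\varepsilon_\alpha\rho_\alpha)$ and $\varepsilon_\alpha\rho_\alpha$. Hence
$$\tfrac12\bigl|\log|\xi^*/\xi|\bigr|\le\tfrac12L_\alpha+\log\varepsilon_\alpha,$$
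which proves (5.9).

The last assertion follows because $\log(1/\varepsilon_\alpha)/\log|k_\alpha|\to\infty$, whereas $\Delta^K_{j,\alpha}=O(\log|k_\alpha|)$. ∎

## 6 Theta function solutions

Let $\underline\zeta\in\mathbb C^n$, with $n\le g_K$. We use scalar Baker–Akhiezer functions on $X_K$ twisted by $\underline\zeta$. Such a function $f$ is a multivalued meromorphic function on $X_K\setminus\{P_0\}$ with the following properties.

- Its multipliers are $1$ along $a_\alpha$ and $e^{-2\pi i\zeta_\alpha}$ along $b_\alpha$.
- Its divisor satisfies $(f)\ge-D_K$.
- The function $fe^{-i\vartheta}$ is holomorphic at $P_0$.

We regard $f$ as single-valued on $X_K$ cut along $a_1,\dots,a_n$. The values of $fe^{-i\vartheta\delta_{l0}}$ on the $N+1$ sheets form a row
$$\mathbf f(\lambda)=\mathbf f_0+\mathbf f_1\lambda^{-1}+\cdots,$$
holomorphic for $|\lambda|>K+\frac14$ and at infinity.

The functions with $\mathbf f_0=0$ are the sections of a line bundle of degree $g_K-1$, whose Abel image is $\mathcal K-\underline z^K-\underline\zeta$. By Riemann's theorem, a nonzero one exists exactly when $\theta_K(\underline z^K+\underline\zeta)=0$.

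The next lemma is the classical formula of finite genus [13], in our notation.

**Lemma 6.1.** *Suppose that $\theta_K(\underline Z^K)\ne0$. There are constants $p_j^{\circ K},q_j^{\circ K}$, independent of $x$, $t$ and $\underline\zeta$, with the following property. If $\theta_K(\underline z^K+\underline\zeta)\ne0$, there is a unique twisted function $f^{(l)}$ with $\mathbf f_0^{(l)}=e_l^T$, and*
$$(\mathbf f^{(0)}_1)_j=ip_j^{\circ K}\,\frac{\theta_K(\underline z^K+\underline\zeta+\underline\Delta_j^K)}{\theta_K(\underline z^K+\underline\zeta)}\,e^{i\varphi_j^K},\qquad (\mathbf f^{(j)}_1)_0=-iq_j^{\circ K}\,\frac{\theta_K(\underline z^K+\underline\zeta-\underline\Delta_j^K)}{\theta_K(\underline z^K+\underline\zeta)}\,e^{-i\varphi_j^K}.$$

*Proof.* By the Riemann–Roch theorem, there is a meromorphic function $h_l$ with $(h_l)\ge-D_K$ and $h_l(P_{l'})=\delta_{ll'}$. Let $\Omega_\vartheta$ be the differential of the second kind with zero $a$-periods and principal part $d\vartheta$ at $P_0$. Regularize its integral by $\int_{P_0}^P\Omega_\vartheta=\vartheta+O(\lambda^{-1})$. The reciprocity laws give
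$$\oint_{b_\alpha}\Omega_\vartheta=2\pi(U_\alpha^Kx+V_\alpha^Kt),\qquad \int_{P_0}^{P_j}\Omega_\vartheta=\varphi_j^K .$$
Put
$$f^{(l)}(P)=h_l(P)\,\frac{\theta_K\bigl(\underline z^K+\underline\zeta+\int_{P_l}^P\underline\omega^K\bigr)\,\theta_K(\underline Z^K)}{\theta_K\bigl(\underline Z^K+\int_{P_l}^P\underline\omega^K\bigr)\,\theta_K(\underline z^K+\underline\zeta)}\,\exp\Bigl(i\int_{P_l}^P\Omega_\vartheta\Bigr).$$
The theta function in the denominator has zero divisor $(h_l)+D_K-\sum_{l'\ne l}P_{l'}$. So $f^{(l)}$ has the required poles, multipliers and values. Expansion at $P_j$ and $P_0$ gives the two formulas. ∎

We next compare these functions with the true potential.

**Lemma 6.2.** *Fix $(x,t)\in\mathbb R\times T$ and $n$. There are $C$ and $\epsilon>0$ such that, for all large $K$ and $|\underline\zeta|<\epsilon$, every twisted function satisfies*
$$|\mathbf f_1-\mathbf f_0A(x,t)|\le C\bigl(|\underline\zeta|+K^{-1}\bigr)|\mathbf f_0|,$$
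*and $\mathbf f_0=0$ implies $f=0$. In particular $\theta_K(\underline z^K+\underline\zeta)\ne0$.*

*Proof.* Fix $K_2\geq K_1$ such that $a_1,\dots,a_n$ lie over $|\lambda|<K_2+\frac14$. Put $R_2=K_2+\frac12$ and $R=K+\frac12$.

On the open surface over $|\lambda|<K_2+\frac34$, there are holomorphic differentials with any prescribed periods (Behnke–Stein; see [7, §28]). Exponentiating their integrals gives a nowhere zero function $h_\zeta$ with the same multipliers as $f$, and with $h_\zeta=1+O(|\underline\zeta|)$ over $|\lambda|=R_2$. It does not depend on $K$.

By Lemma 4.1(a), $f=c\Psi$ over a neighborhood of $R_2\le|\lambda|\le R$, and $f/h_\zeta=c_{\rm in}\Psi$ over $|\lambda|\le R_2$. The rows $c$ and $c_{\rm in}$ are holomorphic. On the inner circle,
$$c_{\rm in}=c\,(I+B'),\qquad I+B'=\boldsymbol\Psi\operatorname{diag}(h_\zeta)^{-1}\boldsymbol\Psi^{-1},\qquad |B'|\le C|\underline\zeta| .$$
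On the outer circle, Lemma 4.2 gives $\boldsymbol\Psi e^{-i\vartheta E}=(I+B)(I+A/\lambda)$ with $|B|\le CR^{-2}$. Therefore
$$c\,(I+B)=\mathbf f\,(I+A/\lambda)^{-1}=\mathbf f_0+(\mathbf f_1-\mathbf f_0A)\lambda^{-1}+\cdots,\tag{6.1}$$
and the right side is holomorphic for $|\lambda|\ge R$.

Write $c=c^++c^-$, where $c^-$ contains the negative powers of $\lambda$. Let $\|\cdot\|_R$ be the normalized $L^2$ norm on $|\lambda|=R$, and put
$$\mathsf m=\|c^-\|_{R_2}+\|c^+\|_R .$$
Then $\|c\|_{R_2}\le\mathsf m$ and $\|c\|_R\le\mathsf m$. Take the negative powers on the inner circle, and the nonnegative powers in (6.1). This gives
$$\|c^-\|_{R_2}\le C|\underline\zeta|\,\mathsf m,\qquad \|c^+-\mathbf f_0\|_R\le CR^{-2}\,\mathsf m .$$
For small $\underline\zeta$ and large $R$, it follows that $\mathsf m\le2|\mathbf f_0|$. So $\mathbf f_0=0$ forces $f=0$.

Finally, the coefficient of $\lambda^{-1}$ on the left of (6.1) has modulus at most $R_2\|c^-\|_{R_2}+CR^{-1}\mathsf m$. This is the stated estimate. ∎

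We can now prove the main result.

**Theorem 6.1 (Theta function representations of solutions).** *Let $N\ge1$ and $r\ge1$. Let $u=(p,q)$ be a smooth solution of (2.1), $2\pi$-periodic in $x$, on a time interval containing $0$. Suppose that its initial potential is regular, and choose the components so that $\Lambda$ is diagonal. Define $\tau$, $\underline\Delta_j$, $\varphi_j$ and $\underline z(x,t)=\underline Z+\underline Ux+\underline Vt$ by Lemma 5.2 and (5.8).*

*Then at every point of the domain of $u$ the theta series below converge absolutely, $\theta(\underline z(x,t))\ne0$, and*
$$p_j(x,t)=p_j^\circ\,\frac{\theta(\underline z(x,t)+\underline\Delta_j)}{\theta(\underline z(x,t))}\,e^{i\varphi_j(x,t)},\qquad q_j(x,t)=q_j^\circ\,\frac{\theta(\underline z(x,t)-\underline\Delta_j)}{\theta(\underline z(x,t))}\,e^{-i\varphi_j(x,t)}\tag{6.2}$$
*for $1\le j\le N$. The constants $p_j^\circ,q_j^\circ$ are nonzero and are determined by the initial potential.*

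*The hypothesis holds for a residual set of initial potentials in $\mathcal P$, and for an open dense set in each $\mathcal P_\Sigma$.*

*Proof.* The last statement is Proposition 3.1. For the rest, we may restrict time to a compact interval $T$. Fix $(x,t)$.

By Theorem 5.1 and Lemma 5.3, the three series converge, and they are the limits of their truncations, locally uniformly under shifts $\underline\zeta\in\mathbb C^n$. Choose $n$ so that $\theta(\underline z+\underline\zeta)$ is not identically zero on $\mathbb C^n$. By Lemma 6.2, the functions $\theta_K(\underline z^K+\underline\zeta)$ have no zeros in a fixed ball about $\underline\zeta=0$ when $K$ is large. Hurwitz's theorem gives $\theta(\underline z(x,t))\ne0$.

Lemma 6.2 at $(0,0)$ also shows that Lemma 6.1 applies for large $K$. We next bound its constants. By Lemma 5.3, there are an $n$ and an arbitrarily small $\underline\zeta\in\mathbb C^n$ such that all the numbers $\theta(\underline Z+\underline\zeta\pm\underline\Delta_j)$ are nonzero. For this $\underline\zeta$ and $(x,t)=(0,0)$, Lemma 6.2 bounds the left sides of the formulas in Lemma 6.1, uniformly in $K$. Hence $p_j^{\circ K}$ and $q_j^{\circ K}$ are bounded. Pass to a subsequence along which they converge to $p_j^\circ$ and $q_j^\circ$.

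Now take $\underline\zeta=0$ and any $(x,t)$. By Lemmas 6.2 and 4.2,
$$(\mathbf f^{(0)}_1)_j=ip_j(x,t)+O(K^{-1}),\qquad (\mathbf f^{(j)}_1)_0=-iq_j(x,t)+O(K^{-1}).$$
Letting $K\to\infty$ in Lemma 6.1 gives (6.2).

If $p_j(\cdot,0)\equiv0$, then $e_j$ is a constant solution of the spectral problem. If $q_j(\cdot,0)\equiv0$, then $e_j^T$ is a constant solution of its adjoint. In either case $\mu=1$ is a component of the curve, contrary to (R2). So the constants are nonzero, and (6.2) at $t=0$ determines them. ∎

The formula also constructs the solution.

**Corollary 6.1.** *Let $u_0$ be regular. Assume that $u_0\in\mathcal P_\Sigma$ and $r$ is arbitrary, or that $u_0\in\mathcal P$ and $r\le2$. Then $\theta(\underline z(x,t))$ is a smooth function on $\mathbb R^2$.*

*Let $T_*$ be the largest interval containing $0$ on which this function has no zero for real $x$. Then $T_*$ is open, and (6.2) is the unique smooth $2\pi$-periodic solution of (2.1) on $T_*$ with initial value $u_0$. No such solution exists on a larger interval.*

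*Proof.* Apply the preceding results with $T=\{0\}$. By (3.1), or by $m_\alpha=k+O(1/k)$ when $r\le2$, the numbers $\operatorname{Im}m_\alpha$ and $\operatorname{Im}m_\alpha^r$ are bounded. So (5.4) extends (5.9) from $(0,0)$ to every compact subset of $\mathbb R^2$.

Differentiating a term of the series $d$ times in $x$ and $t$ multiplies its bound by at most $\exp(C_d\sum_\alpha|n_\alpha|\log|k_\alpha|)$. This factor is absorbed in (5.5). Thus the truncated theta functions converge locally in $C^\infty(\mathbb R^2)$.

For $\underline\zeta=0$, the potentials given by Lemma 6.1 solve (2.1) wherever $\theta_K(\underline z^K)\ne0$, by Krichever's construction [13]. Hence (6.2) solves (2.1) wherever $\theta(\underline z)\ne0$. At $t=0$ it equals $u_0$, by Theorem 6.1.

To prove periodicity, apply (5.6) with $\Gamma=0$ to the function which equals $\mu$ inside the collar, $e^{2\pi i\chi\hat\kappa_l}$ on it, and $1$ outside it. Since $\hat\kappa_l=\lambda\delta_{l0}+O(1/K)$, the computation in Theorem 5.1 gives, in the limit,
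$$2\pi\underline U=\underline n_b-\tau\underline n_a .$$
Here $\underline n_a$ and $\underline n_b$ are the winding numbers of $\mu$. The vector $\underline n_a$ is finitely supported, because $\hat\kappa_0$ is single-valued along the boundary of every handle.

By the quasi-periodicity of $\theta$, the zero set of $\theta(\underline z(x,t))$ is $2\pi$-periodic in $x$. So $T_*$ is open. Moreover, the shift $x\mapsto x+2\pi$ multiplies each function in (6.2) by a constant. These constants equal $1$, as is seen at $t=0$.

Uniqueness and maximality follow from Theorem 6.1. ∎

## 7 Concluding remarks

For every number of components and every flow, the theta function formula of finite genus extends to generic smooth periodic solutions. The period matrix, the frequencies and the vectors $\underline\Delta_j$ come from the spectral curve. The initial phase (5.8) is half the Abel integral between the two characteristic divisors, plus an explicit half-period.

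The multiple eigenvalue of the leading matrix is handled through the Gram matrix. It separates the $N$ gaps near each integer $k$ by distances of order $1/|k|$, and smoothness makes the gaps much shorter than these distances.

We have not treated a Gram matrix with a multiple eigenvalue, for which this separation fails. Nor have we treated potentials which violate (R3), where degenerate theta functions would be expected, or potentials of finite smoothness.
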